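\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{quotedinner}{Theorem}
\newenvironment{quotedtheorem}[1]{\renewcommand\thequotedinner{#1}\quotedinner}{\endquotedinner}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title{The length of $\SL_2$-factorizations of Chevalley groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected Chevalley group over a field $\K$, with an irreducible root system having $N$ positive roots.
Consider the factorizations of $G$ as a product of fundamental subgroups $\SL_2(\K)$.
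We determine their minimal length asymptotically in the rank and uniformly in the field.
It is $(1+o(1))N$ if $\K$ is infinite and $\bigl(2\log q/\log(q^2+q)+o(1)\bigr)N$ if $\K$ has $q$ elements.
This improves the bounds $5N$ of Liebeck, Nikolov and Shalev and $3N$ ($2N$ in type $\mathbf{A}$) of Vavilov and Kovach.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a reduced irreducible root system of rank $n$ with $N$ positive roots, and let $G=G(\Phi,\K)$ be the simply connected Chevalley group of type $\Phi$ over a field $\K$.
Two opposite root subgroups $U_\alpha$ and $U_{-\alpha}$ generate a copy $G_\alpha$ of $\SL_2(\K)$, called a \textit{fundamental subgroup}.
An \textit{$\SL_2$-factorization} of length $L$ is an equality of sets
\[G=G_{\alpha_1}G_{\alpha_2}\cdots G_{\alpha_L},\qquad \alpha_1,\ldots,\alpha_L\in\Phi.\]
The roots need not be simple, but one sequence has to serve for all the elements of $G$.
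The problem is to find the minimal length $\lambda(G)$ of such a factorization.

Lubotzky \cite{Lub} used decompositions into boundedly many copies of $\SL_2$ to show that finite groups of Lie type are expanders.
Liebeck, Nikolov and Shalev \cite{LNS} made the bounds explicit, obtaining the length $5N$ for finite Chevalley groups.
The unitriangular factorization of Vavilov, Smolensky and Sury \cite{VSS} gives $4N$.
Vavilov and Kovach \cite{VK} lowered this to $3N$ over every field and to $2N$ in type $\mathbf{A}$.
These are the best published bounds that we know of.

In the other direction, the maximal torus $T$ normalizes every $G_\alpha$.
So, modulo $T$, each factor contributes only two parameters, or $q^2+q$ choices over $\mathbb{F}_q$.
This gives $\lambda(G)\geq c(\K)N$, where
\[c(\K)=\begin{cases}
1 & \text{if $\K$ is infinite},\\[2pt]
\dfrac{2\log q}{\log(q^2+q)} & \text{if } \K=\mathbb{F}_q.
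\end{cases}\]
Our main result is that this count gives the right leading constant over every field.

\begin{quotedtheorem}{\ref{main}}
For every $\epsilon>0$ there is $n_0$ such that, for every field $\K$ and every irreducible $\Phi$ of rank at least $n_0$,
\[c(\K)N\leq\lambda(G)\leq(c(\K)+\epsilon)N.\]
\end{quotedtheorem}

Over a fixed finite field and in large rank, the optimal factorizations therefore have fewer factors than there are fundamental subgroups.
For example, $\lambda(\SL_n(\mathbb{F}_2))$ is asymptotic to $n^2/\log_26\approx0.387n^2$, while the bound of \cite{VK} is $n^2-n$.

For infinite fields we also obtain an explicit error term.

\begin{quotedtheorem}{\ref{infinite}}
If $\K$ is infinite, then $N\leq\lambda(G)\leq N+O(n^{13/7})$, with an absolute implied constant.
\end{quotedtheorem}

We do not determine $\lambda(G)$ exactly in any fixed rank, and we do not treat twisted groups.
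For the exceptional types we only have $c(\K)N\leq\lambda(G)\leq2N$ (Propositions \ref{twoN} and \ref{lower}).

The Bruhat decomposition reduces the problem to the abelian groups of block unitriangular matrices.
To produce such a matrix we allow an uncontrolled change of basis in one block, and we undo it only once, at the end.
What remains is to build an arbitrary $r\times k$ matrix by operations on pairs of columns, using almost all the freedom in each operation.
Over a large field this is an elimination that removes two entries at a time.
Over a small field we use a dichotomy.
After a translation, a short sequence of column operations either enlarges the set of matrices built so far by almost the largest possible factor, or else one column can cheaply be made arbitrary.

Several ingredients come from elsewhere.
Multiplying minimal parabolic subgroups along a reduced word is classical (see \cite{St,RS}).
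The grouping of equal columns in Lemma \ref{rules} is the ``Four Russians'' device \cite{ADKF}.
It was used in \cite{AHM,PMH} to write a single matrix over a finite field as a short product of elementary matrices, in an order that depends on the matrix.
Computing in registers that are restored afterwards is in the spirit of \cite{BC}.
Lemma \ref{butterfly} uses the butterfly network of the fast Fourier transform \cite{CT}.
Lemma \ref{dichotomy} combines a collision count, as in the leftover hash lemma \cite{ILL}, with covering by random translates, as in Erd\H{o}s and R\'enyi \cite{ER}.

Section 2 fixes the notations.
Section 3 contains the arguments that work over every field: the lower bound and the reduction to rectangular matrices.
The problem for rectangular matrices is solved in Section 4 over large fields and in Section 5 over an arbitrary finite field.
In Section 6 we deduce the two theorems above.

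\section{Notations}

For the standard facts on Chevalley groups we refer to \cite{St}.
Fix positive roots $\Phi^+$ with basis $\Delta$, and let $W$ be the Weyl group.
Let $U$ and $U^-$ be the subgroups generated by the positive and by the negative root subgroups, and put $B=TU$.
The group $U$ is the product of the $U_\alpha$, $\alpha\in\Phi^+$, in any prescribed order.
Since $G$ is simply connected, $T$ is the product of the groups $\alpha^\vee(\K^*)\subseteq G_\alpha$ with $\alpha\in\Delta$.
Each $G_\alpha$ contains a representative of the reflection $s_\alpha$.
We write $\widetilde W$ for the subgroup generated by $T$ and these representatives, so that $\widetilde W/T=W$.

For a subset $Y\subseteq G$, let $\lambda(Y)$ be the least $L$ such that $Y\subseteq G_{\alpha_1}\cdots G_{\alpha_L}$ for some roots $\alpha_i$.
Clearly
\[\lambda(YY')\leq\lambda(Y)+\lambda(Y').\]

The fundamental subgroups of $\SL_k=\SL_k(\K)$ are the copies of $\SL_2$ that act on two coordinates.
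For $J\subseteq\{1,\ldots,k\}$, we write $\SL_J$ for the copy of $\SL_{|J|}$ that acts on the coordinates in $J$.

Let $M_{r,k}$ be the space of $r\times k$ matrices over $\K$, where always $r,k\geq2$.
The group $\SL_k$ acts on it from the right by column operations.
We write $e_j$ for the $j$-th unit row vector.
Thus, for a column vector $d\in\K^r$, the matrix $de_j$ has $d$ as its $j$-th column and is zero elsewhere.
All logarithms are natural.

\section{General results}

We begin with a bound valid in every rank.
In type $\mathbf{A}$ it is contained in \cite{VK}, and the argument is a standard one.

\begin{Proposition}\label{twoN}
We have $\lambda(G)\leq2N$. In particular, $\lambda(\SL_k)\leq k^2$.
\end{Proposition}
\begin{proof}
Let $s_{\alpha_1}\cdots s_{\alpha_N}$ be a reduced expression of the longest element of $W$.
For $\alpha\in\Delta$ consider the minimal parabolic subgroup $P_\alpha=B\cup Bs_\alpha B=G_\alpha B$.
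Every element of $W$ is the product of a subword, so the Bruhat decomposition gives
\[G=P_{\alpha_1}\cdots P_{\alpha_N}=G_{\alpha_1}\cdots G_{\alpha_N}TU.\]
Every simple root $\alpha$ occurs among the $\alpha_i$.
The group $\alpha^\vee(\K^*)$ normalizes all the factors and is contained in $G_\alpha$.
Hence $T$ can be omitted, and we conclude with $\lambda(U)\leq N$.
\end{proof}

\begin{Proposition}\label{lower}
If $G=G_{\alpha_1}\cdots G_{\alpha_L}T$, then $L\geq c(\K)N$.
\end{Proposition}
\begin{proof}
Suppose $\K=\mathbb{F}_q$.
The group $G_\alpha T=TG_\alpha$ is a union of $(q^3-q)/(q-1)=q^2+q$ left cosets of $T$.
So $|G/T|\leq(q^2+q)^L$.
The big cell $U^-UT$ shows that $|G/T|\geq q^{2N}$, and the inequality follows.

Suppose that $\K$ is infinite, and use bold letters for the groups over an algebraic closure.
Consider the multiplication map
\[\mathbf{G}_{\alpha_1}\mathbf{T}\times\cdots\times\mathbf{G}_{\alpha_L}\mathbf{T}\longrightarrow\mathbf{G}.\]
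Its source has dimension $L(n+2)$.
It is invariant under the free action of $\mathbf{T}^{L-1}$ that inserts $tt^{-1}$ between consecutive factors.
Hence its image has dimension at most $2L+n$.
The image contains the $\K$-points of the big cell, so it is dense.
Therefore $2L+n\geq2N+n$.
\end{proof}

We now turn to rectangular matrices.
For $X\in M_{r,k}$ and $g\in\SL_k$ put
\[[X,g]=\begin{pmatrix}g&0\\X&1\end{pmatrix}\in\SL_{k+r}.\]
These matrices form a group, with
\begin{equation}\label{law}
[X,g][X',g']=[Xg'+X',gg'].
\end{equation}

\begin{Definition}
The \textit{cost} $\mu(S)$ of a subset $S\subseteq M_{r,k}$ is the least value of $\lambda(Y)$, where $Y\subseteq\SL_{k+r}$ ranges over the sets that contain an element of the form $[X,g]$ for every $X\in S$.
\end{Definition}

No condition is imposed on $g$, which may depend on $X$.
The cost is monotone under inclusion, and $\mu(\{0\})=0$.

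\begin{Lemma}\label{rules}
Let $S\subseteq M_{r,k}$.
\begin{enumerate}
\item If $\Gamma\subseteq\SL_k$, then $\mu(S\Gamma)\leq\mu(S)+\lambda(\Gamma)$.
\item If $V$ is spanned by $a$ matrix units, then $\mu(S+V)\leq\mu(S)+a$.
\item If $V$ is spanned by $a$ matrices of the form $de_j$, in which at most $b$ distinct vectors $d$ occur, then $\mu(S+V)\leq\mu(S)+a+2r^2b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first claim follows from $[X,g][0,\gamma]=[X\gamma,g\gamma]$.
Similarly, $[X,g][X',1]=[X+X',g]$ gives $\mu(S+V)\leq\mu(S)+\lambda([V,1])$.
In the second case $[V,1]$ is a product of $a$ root subgroups.

In the third case, group the generators according to the vector $d$.
It is then enough to prove $\lambda([V,1])\leq a+2r^2$ when a single vector $d\neq0$ occurs.
Choose $h\in\SL_r$ with first column $d$.
Then $V=hV'$, where $V'$ is spanned by $a$ matrix units of the first row, and
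\[[V,1]=\diag(1,h)\,[V',1]\,\diag(1,h^{-1}).\]
By Proposition \ref{twoN}, each outer factor needs at most $r^2$ fundamental subgroups.
\end{proof}

The next lemma removes the uncontrolled element $g$.

\begin{Lemma}\label{restore}
Suppose $\mu(M_{r,k})\leq\theta rk$ and put $m=rk$.
Then the subgroup $[M_{m,m},1]$ of $\SL_{2m}$ satisfies
\[\lambda([M_{m,m},1])\leq\Bigl(\theta+\frac1r\Bigr)m^2.\]
\end{Lemma}
\begin{proof}
We first treat $M_{m,k}$.
Divide its rows into $k$ groups of $r$ rows.
For each $i$ the hypothesis gives a set $Y_i\subseteq\SL_{k+m}$ with $\lambda(Y_i)\leq\theta rk$, which contains some $[X,g]$ for every $X$ supported on the $i$-th group.

Write $Z\in M_{m,k}$ as $Z_1+\cdots+Z_k$, with $Z_i$ supported on the $i$-th group.
For $i=k,k-1,\ldots,1$, in this order, put
\[X_i=Z_i(g_{i+1}\cdots g_k)^{-1}\]
and choose $g_i$ with $[X_i,g_i]\in Y_i$.
This is possible because $X_i$ is still supported on the $i$-th group of rows.
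By Equation \ref{law},
\[[Z,1]=[0,(g_1\cdots g_k)^{-1}]\,[X_1,g_1]\cdots[X_k,g_k].\]
So $[M_{m,k},1]\subseteq[0,\SL_k]Y_1\cdots Y_k$, and $\lambda([M_{m,k},1])\leq k^2+\theta mk$.

Finally, divide the columns of $M_{m,m}$ into $r$ groups of $k$ columns.
This gives the bound $r(k^2+\theta mk)=m^2/r+\theta m^2$.
\end{proof}

\begin{Lemma}\label{weyl}
If $\Phi$ is classical of rank $n\geq2$, then $\lambda(\widetilde W)=O(n\log^2n)$.
\end{Lemma}
\begin{proof}
We have $\lambda(T)\leq n$.
So it suffices to find a sequence of $O(n\log^2n)$ reflections such that every element of $W$ is the product of a subsequence.

Batcher \cite{Bat} constructed sorting networks on $n$ inputs with $O(n\log^2n)$ comparators.
The transpositions attached to the comparators form such a sequence for the symmetric group, because every permutation is sorted by a subsequence of them.
In types $\mathbf{B}$ and $\mathbf{C}$ we append the $n$ sign changes.
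In type $\mathbf{D}$ we append, for each $i<n$, two reflections whose product changes the signs of the coordinates $i$ and $i+1$.
\end{proof}

\begin{theorem}\label{reduction}
Suppose $\mu(M_{r,k})\leq\theta rk$ over $\K$.
If $\Phi$ is classical of rank $n\geq2$, then
\[\lambda(G)\leq2\Bigl(\theta+\frac1r\Bigr)N+8rk(n+1)+O(n\log^2n),\]
with an absolute implied constant.
\end{theorem}
\begin{proof}
Use the standard coordinates $v_1,\ldots,v_{n'}$, where $n'=n+1$ in type $\mathbf{A}$ and $n'=n$ otherwise.
The positive roots are among the vectors $v_i\pm v_j$ with $i<j$, $v_i$ and $2v_i$.
Put $m=rk$.
Cut $\{1,\ldots,n'\}$ into consecutive intervals $I_1,I_2,\ldots$ of size $m$ and a remainder of size less than $m$.
Call \textit{rectangles} the sets
\[\{v_i-\sigma v_j\mid i\in I_a,\ j\in I_b\},\qquad a<b,\]
where $\sigma=1$ in type $\mathbf{A}$ and $\sigma=\pm1$ in the other types.
They are disjoint subsets of $\Phi^+$ of size $m^2$.

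Fix a rectangle, and put $f_i=v_i$ for $i\in I_a$ and $f_j=\sigma v_j$ for $j\in I_b$.
The differences $f_x-f_y$ form a subsystem of type $\mathbf{A}_{2m-1}$.
It is the intersection of $\Phi$ with its span, so it is the root system of a Levi subgroup.
Hence there is a homomorphism $\SL_{2m}\to G$ that maps each root subgroup onto the corresponding root subgroup of $G$.
The product of the $U_\alpha$, for $\alpha$ in the rectangle, is the image of $[M_{m,m},1]$.
By Lemma \ref{restore}, it needs at most $(\theta+1/r)m^2$ fundamental subgroups.

A positive root outside the rectangles involves a single index, two indices of the same interval, or an index of the remainder.
There are at most $n'+mn'+2mn'\leq4m(n+1)$ such roots.
Order $\Phi^+$ so that the roots of each rectangle are consecutive.
We obtain
\[\lambda(U)\leq\Bigl(\theta+\frac1r\Bigr)N+4m(n+1).\]
The same bound holds for $U^-$, which is conjugate to $U$ under $\widetilde W$.

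A Bruhat cell $BwB$ is contained in $wU^-B$.
Hence $G=\widetilde WU^-U$, and Lemma \ref{weyl} completes the proof.
\end{proof}

It remains to show that $\theta$ can be taken close to $c(\K)/2$, with $r$ large.

\section{The large field case}

Fix $r\geq2$ and put $m=r^3$.
A \textit{pattern} is a sequence $\mathcal{J}=(J_1,\ldots,J_m)$ of nonempty intervals in $\{1,\ldots,r\}$.
Let $M(\mathcal{J})\subseteq M_{r,m}$ be the space of matrices whose $j$-th column is supported on $J_j$ for every $j$.
A \textit{move} takes two terms of a pattern that are both equal to $[a,b]$, with $a<b$, and replaces them with $[a+1,b]$ and $[a,b-1]$.
It lowers $\dim M(\mathcal{J})$ by two.

Start from the pattern $\mathcal{J}_0$ whose terms all equal $[1,r]$, and make moves as long as possible.
We get patterns $\mathcal{J}_0,\ldots,\mathcal{J}_\ell$ with $\ell\leq rm/2$.
In $\mathcal{J}_\ell$ every interval with more than one element occurs at most once.
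There are fewer than $r^2$ such intervals, so
\begin{equation}\label{final}
\dim M(\mathcal{J}_\ell)\leq m+r^3=2m.
\end{equation}

\begin{Lemma}\label{generic}
There are a set $\Gamma\subseteq\SL_m$ with $\lambda(\Gamma)\leq rm/2$ and a nonzero homogeneous polynomial $f$ on $M_{r,m}$, of degree less than $2^{r^4}$, such that
\[f(X)\neq0\ \Longrightarrow\ X\in M(\mathcal{J}_\ell)\Gamma.\]
\end{Lemma}
\begin{proof}
By descending induction on $i$ we construct a set $\Gamma_i$ and a nonzero polynomial $f_i$ on $M(\mathcal{J}_i)$ with the following properties:
\begin{enumerate}
\item $\lambda(\Gamma_i)\leq\ell-i$;
\item $f_i$ is homogeneous in each column and has degree at most $2^{\ell-i+1}-2$;
\item every $X\in M(\mathcal{J}_i)$ with $f_i(X)\neq0$ lies in $M(\mathcal{J}_\ell)\Gamma_i$.
\end{enumerate}
Take $\Gamma_\ell=\{1\}$ and $f_\ell=1$.

Let $i<\ell$ and $X\in M(\mathcal{J}_i)$.
Denote by $x$ and $y$ the two columns involved in the move from $\mathcal{J}_i$ to $\mathcal{J}_{i+1}$.
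Both are supported on an interval $[a,b]$.
Put
\[h=\begin{pmatrix}y_a&-y_b\\-x_a&x_b\end{pmatrix},\qquad(x',y')=(x,y)h=(y_ax-x_ay,\ x_by-y_bx).\]
Then $x'_a=y'_b=0$.
So the matrix $\pi(X)$ obtained by replacing $x,y$ with $x',y'$ lies in $M(\mathcal{J}_{i+1})$.
Define
\[f_i(X)=\det(h)\,f_{i+1}(\pi(X)).\]
Property 2 holds because $x'$, $y'$ and $\det(h)$ are bilinear in $(x,y)$.

On the subspace $M(\mathcal{J}_{i+1})$ we have $x_a=y_b=0$, hence $h=\diag(y_a,x_b)$.
There $f_i$ is the product of $f_{i+1}$ and a monomial in $y_a$ and $x_b$.
Both $y_a$ and $x_b$ are coordinates of this subspace, so $f_i$ is a nonzero polynomial.

Suppose $f_i(X)\neq0$.
Divide the first column of $h$ by $\det(h)$.
We get an element $h_1$ of the fundamental subgroup $G_\alpha$ that acts on our two columns.
The matrix $Xh_1$ differs from $\pi(X)$ by rescaling one column, so $f_{i+1}(Xh_1)\neq0$.
Hence $X\in M(\mathcal{J}_\ell)\Gamma_{i+1}G_\alpha$, and we can put $\Gamma_i=\Gamma_{i+1}G_\alpha$.

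Since $\ell+1\leq r^4/2+1\leq r^4$, the lemma holds with $\Gamma=\Gamma_0$ and $f=f_0$.
\end{proof}

A translation turns an arbitrary matrix into one to which the lemma applies.
The translation becomes cheap when the same one is used for many blocks.

\begin{theorem}\label{large}
Let $r\geq2$ and $k=r^5$.
If $|\K|\geq2^{r^4}$, then
\[\mu(M_{r,k})\leq\Bigl(\frac12+\frac5r\Bigr)rk.\]
\end{theorem}
\begin{proof}
Take $\Gamma$ and $f$ from Lemma \ref{generic}.
As $|\K|>\deg f$, there is $D\in M_{r,m}$ with $f(D)\neq0$.
For any $X\in M_{r,m}$, the polynomial $t\mapsto f(X-tD)$ has degree $\deg f$ and leading coefficient $\pm f(D)$.
So it is nonzero at some $t\in\K$.
Therefore
\[M_{r,m}=M(\mathcal{J}_\ell)\Gamma+\K D.\]

Divide the $k$ columns into $r^2$ blocks of $m$ columns, and apply this equality in every block.
We find $M_{r,k}=V\Gamma'+V'$, where:
\begin{enumerate}
\item $V$ is spanned by at most $2k$ matrix units, by Equation \ref{final};
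\item $\lambda(\Gamma')\leq rk/2$;
\item $V'$ is spanned by $k$ matrices $de_j$, in which each $d$ is one of the $m$ columns of $D$.
\end{enumerate}
Lemma \ref{rules} gives
\[\mu(M_{r,k})\leq2k+\frac{rk}2+k+2r^2m=\frac{rk}2+5k.\qedhere\]
\end{proof}

\section{The finite field case}

In this section $\K=\mathbb{F}_q$ is fixed.
We first need products of fundamental subgroups that are long compared with the number of columns and in which no choice is wasted.

\begin{Lemma}\label{butterfly}
Let $s\geq0$, $m=2^s$ and $\ell=sm/2$.
There is a set $\Gamma\subseteq\SL_m$ with $\lambda(\Gamma)\leq\ell$ and $|\Gamma|=(q^2+q)^\ell$.
\end{Lemma}
\begin{proof}
Call \textit{frame} of an invertible matrix the sequence of lines spanned by its columns.
We construct sets $\Gamma_s$ as required whose elements have pairwise different frames.
Put $\Gamma_0=\{1\}$.
Fix a set $R\subseteq\SL_2$ that contains exactly one matrix for each of the $q^2+q$ frames of $\K^2$.

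Let $\Gamma_{s+1}$ consist of the products
\[g=\diag(\gamma,\gamma')\,h_1\cdots h_m,\]
where $\gamma,\gamma'\in\Gamma_s$ and $h_i\in R$ acts on the coordinates $i$ and $m+i$.
Then $\lambda(\Gamma_{s+1})\leq2\ell+m=(s+1)2^s$.

The columns $i$ and $m+i$ of $g$ span the same plane as the corresponding columns of $\diag(\gamma,\gamma')$.
This plane meets $\K^m\oplus0$ and $0\oplus\K^m$ in the lines spanned by the $i$-th columns of $\gamma$ and of $\gamma'$.
So the frame of $g$ determines the frames of $\gamma$ and $\gamma'$, and hence $\gamma$ and $\gamma'$ themselves.
It then determines the frame of each $h_i$, and hence $h_i$.
Thus all $(q^2+q)^{2\ell+m}$ choices give different frames.
\end{proof}

Fix $s\geq1$, take $m$, $\ell$ and $\Gamma$ as in Lemma \ref{butterfly}, and put $Q=|\Gamma|\geq6$.
For a set $J$ of $m$ column indices, let $\Gamma_J$ be the copy of $\Gamma$ in $\SL_J$.
Given $r$, let $t$ be the least integer such that
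\begin{equation}\label{deft}
(3/2)^t>2Qr\log q.
\end{equation}
For fixed $q$ and $s$ we have $t=O(\log r)$.

\begin{Definition}
A column index $j$ is \textit{free} for $S\subseteq M_{r,k}$ if $S+\K^re_j=S$.
\end{Definition}

The following dichotomy is the main step of the proof.

\begin{Lemma}\label{dichotomy}
Let $S\subseteq M_{r,k}$ be nonempty, let $F$ be a set of indices that are free for $S$, and let $J$ be a set of $m$ indices disjoint from $F$.
Then there is a set $S'\subseteq M_{r,k}$, for which the indices in $F$ are free, that satisfies one of the following.
\begin{enumerate}
\item We have $|S'|\geq Q|S|/2$, and $S'=(S+D)\Gamma_J$ for a matrix $D$ supported on the columns in $J$.
\item We have $|S'|\geq(4Q)^{-t-1}|S|$, some $j\in J$ is free for $S'$, and
\[S'\subseteq Sg+\K d_1e_j+\cdots+\K d_te_j\]
for some $g\in\SL_J$ and $d_1,\ldots,d_t\in\K^r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
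For a subspace $H\subseteq M_{r,k}$ define
\[\rho(H)=\frac1{|S|}\sum_{X\in S}\frac{|S\cap(X+H)|}{|H|}=\frac1{|S|}\sum_{C\in M_{r,k}/H}\frac{|S\cap C|^2}{|H|}.\]
If $H\subseteq H'$, the Cauchy--Schwarz inequality on each coset of $H'$ gives $\rho(H')\leq\rho(H)$.
For a nonzero row vector $u$ supported on $J$, put $H_u=\{du\mid d\in\K^r\}$.
This subspace has $q^r$ elements.
We distinguish two cases.

\begin{description}
\item[Case $\rho(H_u)\leq1/Q$ for every $u$:]
Choose $D$ uniformly at random among the matrices supported on the columns in $J$.
Let $E(D)$ be the number of quadruples $(X,\gamma,X',\gamma')\in(S\times\Gamma_J)^2$ such that
\[(X+D)\gamma=(X'+D)\gamma'.\]
Exactly $Q|S|$ of them have $\gamma=\gamma'$.

Fix $\gamma\neq\gamma'$ and put $\delta=\gamma\gamma'^{-1}$.
The equation becomes
\[X'=X+(X+D)(\delta-1).\]
The matrix $\delta-1$ is nonzero and supported on $J\times J$.
For fixed $X$, the columns of $X+D$ indexed by $J$ are uniformly distributed.
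Hence $(X+D)(\delta-1)$ is uniformly distributed on the space $H$ of matrices whose rows lie in the row space of $\delta-1$.
So the expected contribution of the pair $(\gamma,\gamma')$ to $E(D)$ is $\rho(H)|S|$.
If $u$ is a nonzero row of $\delta-1$, then $H_u\subseteq H$, and therefore $\rho(H)\leq1/Q$.

There are fewer than $Q^2$ such pairs, so $E(D)\leq2Q|S|$ for some $D$.
Put $S'=(S+D)\Gamma_J$.
The number $E(D)$ is the sum of the squares of the sizes of the fibres of the surjection $S\times\Gamma_J\to S'$.
By Cauchy--Schwarz,
\[|S'|\geq\frac{(Q|S|)^2}{E(D)}\geq\frac{Q|S|}2.\]
The indices in $F$ remain free because $F\cap J=\varnothing$.
This is the first alternative.

\item[Case $\rho(H_u)>1/Q$ for some $u$:]
Put $\eta=1/(2Q)$, and call a coset of $H_u$ \textit{dense} if it contains at least $\eta q^r$ elements of $S$.
In the first expression for $\rho(H_u)$, the elements of $S$ outside the dense cosets contribute at most $\eta$.
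Each of the other elements contributes at most $1/|S|$.
So at least $\eta|S|$ elements lie in dense cosets, and there are at least $\eta|S|q^{-r}$ dense cosets.

Choose $j\in J$ and $g\in\SL_J$ with $ug=e_j$.
Right multiplication by $g$ carries $H_u$ to $H=\K^re_j$.
Put $\beta_i=(1-\eta)^{(3/2)^i}$ and $S_0=Sg$.
We shall choose vectors $d_i$ so that the sets $S_i=S_{i-1}+\K d_ie_j$ have the following property:
\begin{equation}\label{cosets}
\begin{gathered}
\text{at least $(\eta/2)^i\eta|S|q^{-r}$ cosets $C$ of $H$}\\
\text{satisfy $|C\setminus S_i|\leq\beta_iq^r$.}
\end{gathered}
\end{equation}
We have just proved this for $i=0$.

Suppose that it holds for $i$, let $C$ be one of these cosets, and choose $d\in\K^r$ uniformly at random.
An element $X\in C$ lies outside $S_i+\K de_j$ only if both $X$ and $X-de_j$ lie in $C\setminus S_i$.
So the expected size of $C\setminus(S_i+\K de_j)$ is at most $\beta_i^2q^r$.
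By Markov's inequality, this size exceeds $\beta_{i+1}q^r=\beta_i^{3/2}q^r$ with probability at most
\[\beta_i^{1/2}\leq(1-\eta)^{1/2}\leq1-\eta/2.\]
Hence some $d=d_{i+1}$ works for a proportion at least $\eta/2$ of the cosets.
This proves (\ref{cosets}) for $i+1$.

By Equation \ref{deft}, we have $\beta_t\leq\exp(-\eta(3/2)^t)<q^{-r}$.
So the cosets counted in (\ref{cosets}) for $i=t$ are contained in $S_t$.
Let $S'$ be the union of all the cosets of $H$ that are contained in $S_t$.
Then $j$ is free for $S'$, and
\[|S'|\geq(\eta/2)^t\eta|S|\geq(4Q)^{-t-1}|S|.\]
The indices in $F$ are free for $S_t$, and a translation that preserves $S_t$ also preserves $S'$.
So they are free for $S'$.
This is the second alternative.\qedhere
\end{description}
\end{proof}

\begin{theorem}\label{finite}
Let $\K=\mathbb{F}_q$ and $\epsilon>0$.
For every sufficiently large $r$ there is $k$ such that
\[\mu(M_{r,k})\leq\Bigl(\frac{\log q}{\log(q^2+q)}+\epsilon\Bigr)rk.\]
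\end{theorem}
\begin{proof}
Keep the notation above and let $k\geq2rm$.
We modify a nonempty set $S$ and a set $F$ of indices that are free for it, starting from $S=\{0\}$ and $F=\varnothing$.

As long as at least $k/r$ indices lie outside $F$, we perform a \textit{round}, as follows.
Choose as many disjoint sets of $m$ indices outside $F$ as possible.
There are at least $\lfloor k/(rm)\rfloor\geq k/(2rm)$ of them.
Apply Lemma \ref{dichotomy} to these sets one after another, each time replacing $S$ with $S'$.
We call each application a \textit{step} of the first or of the second kind, according to the alternative that occurs.
After a step of the second kind, add the index $j$ to $F$.

We first count the steps.
There are at most $k$ steps of the second kind.
Since $|S|\leq q^{rk}$ at all times, the number $a$ of steps of the first kind satisfies
\[(Q/2)^a(4Q)^{-(t+1)k}\leq q^{rk}.\]
Thus $a\leq Ak$, where
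\[A=\frac{r\log q+(t+1)\log(4Q)}{\log(Q/2)}.\]
So the procedure stops after at most $2rm(A+1)$ rounds.
Note that this bound does not depend on $k$.

Next we bound the cost of a round.
A step on a set $J$ replaces $S$ with a subset of $(S+V_J)\Lambda_J+V'_J$, where $\Lambda_J\subseteq\SL_J$ and the subspaces $V_J$ and $V'_J$ are supported on the columns in $J$.
More precisely:
\begin{enumerate}
\item in a step of the first kind, $V_J$ is spanned by $m$ matrices of the form $de_j$, $\lambda(\Lambda_J)\leq\ell$ and $V'_J=0$;
\item in a step of the second kind, $V_J=0$, $\lambda(\Lambda_J)\leq m^2$ and $V'_J$ is spanned by $t$ matrices of the form $de_j$.
\end{enumerate}
The steps of a round act on disjoint sets of columns.
Hence the whole round replaces $S$ with a subset of
\[\Bigl(S+\sum_JV_J\Bigr)\prod_J\Lambda_J+\sum_JV'_J.\]
There are only $q^r$ vectors $d\in\K^r$.
By Lemma \ref{rules}, the round increases $\mu(S)$ by at most $4r^2q^r$, plus $\ell+m$ for each step of the first kind and $m^2+t$ for each step of the second kind.

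When the procedure stops, fewer than $k/r$ indices lie outside $F$.
Let $V$ be the space of matrices supported on these columns.
It is spanned by at most $k$ matrix units.
Moreover $S+V=M_{r,k}$, because $S$ is nonempty and the indices in $F$ are free.
Adding up the costs,
\[\frac{\mu(M_{r,k})}{rk}\leq\frac{(\ell+m)A+m^2+t+1}r+\frac{8r^2q^rm(A+1)}k.\]

For fixed $s$ and $r$, the second summand tends to $0$ as $k\to\infty$.
For fixed $s$ we have $t=O(\log r)$.
So, as $r\to\infty$, the first summand tends to
\[\frac{(\ell+m)\log q}{\ell\log(q^2+q)-\log2}.\]
Since $m/\ell=2/s$, this quantity tends to $\log q/\log(q^2+q)$ as $s\to\infty$.
The theorem follows by choosing first $s$, then $r$, and finally $k$.
\end{proof}

\section{The length of the factorizations}

An irreducible root system of rank at least $9$ is classical.
So Theorem \ref{reduction} applies in every large rank.

\begin{theorem}\label{main}
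For every $\epsilon>0$ there is $n_0$ such that, for every field $\K$ and every irreducible $\Phi$ of rank at least $n_0$,
\[c(\K)N\leq\lambda(G)\leq(c(\K)+\epsilon)N.\]
\end{theorem}
\begin{proof}
The lower bound is Proposition \ref{lower}.
For the upper bound, we claim that there is a finite set of pairs $(r,k)$, depending only on $\epsilon$, with the following property.
Over each field $\K$, one of these pairs satisfies $\mu(M_{r,k})\leq\theta rk$ for some $\theta$ with
\[2\Bigl(\theta+\frac1r\Bigr)\leq c(\K)+\frac{2\epsilon}3.\]

Choose $r\geq2$ with $12/r\leq\epsilon/3$.
Then choose $q_0\geq2^{r^4}$ such that $c(\K)\geq1-\epsilon/3$ whenever $|\K|\geq q_0$.
By Theorem \ref{large}, the pair $(r,r^5)$ works for all these fields.
Only finitely many fields have fewer than $q_0$ elements, and Theorem \ref{finite} provides a pair for each of them.
This proves the claim.

Theorem \ref{reduction} now gives
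\[\lambda(G)\leq\Bigl(c(\K)+\frac{2\epsilon}3\Bigr)N+Cn\log^2n,\]
where $C$ depends only on $\epsilon$.
Since $N\geq n^2/2$, the last term is at most $\epsilon N/3$ for large $n$.
\end{proof}

\begin{theorem}\label{infinite}
If $\K$ is infinite, then $N\leq\lambda(G)\leq N+O(n^{13/7})$, with an absolute implied constant.
\end{theorem}
\begin{proof}
The lower bound is again Proposition \ref{lower}.
By Proposition \ref{twoN}, we may suppose $n\geq2^7$.
For every $r\geq2$, Theorems \ref{large} and \ref{reduction} give
\[\lambda(G)\leq\Bigl(1+\frac{12}r\Bigr)N+8r^6(n+1)+O(n\log^2n).\]
Take $r=\lfloor n^{1/7}\rfloor$ and use $N\leq n^2$.
\end{proof}

We end with two consequences.

\begin{Corollary}
Theorem \ref{main} also holds for the quotient of $G$ by any central subgroup, with the images of the $G_\alpha$ as factors.
In particular, it holds for the finite simple Chevalley groups.
\end{Corollary}
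\begin{proof}
A factorization of $G$ maps to a factorization of the quotient.
Conversely, the centre lies in $T$.
So a factorization of the quotient gives $G=G_{\alpha_1}\cdots G_{\alpha_L}T$, and Proposition \ref{lower} applies.
\end{proof}

Over a finite field, the products become much shorter if the sequence of roots may depend on the element (see \cite{AHM,PMH}).
Over an infinite field this freedom does not change the leading term.

\begin{Corollary}
Let $\K$ be infinite, and let $L$ be the least integer such that every element of $G$ is a product of $L$ elements of $\bigcup_{\alpha\in\Phi}G_\alpha$.
Then $N\leq L\leq N+O(n^{13/7})$.
\end{Corollary}
\begin{proof}
We have $L\leq\lambda(G)$.
By the proof of Proposition \ref{lower}, a product of fewer than $N$ fundamental subgroups lies in a proper closed subset of $\mathbf{G}$.
There are finitely many such products.
Since $G$ is dense in the irreducible variety $\mathbf{G}$, they do not cover $G$.
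\end{proof}

\end{document}
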